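\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\bA}{\mathbb A}
\newcommand{\oW}{\overline W}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Spectral stability and instability of shock profiles of $2\times2$ relaxation systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove spectral stability of hydraulic shock profiles of the Saint-Venant equations with general pressure and friction, assuming that the net acceleration is a quasiconcave function of pressure and velocity. This covers the Ch\'ezy, Manning and laminar laws, at all amplitudes, for smooth, discontinuous and degenerate profiles. It follows from an explicit criterion valid for all $2\times2$ relaxation systems. We then answer a question of Sukhtayev, Yang and Zumbrun by showing that profiles of general $2\times2$ systems need not be stable. Every nondegenerate hydraulic shock is destabilized by a uniformly small, depth-dependent change of the relaxation time. Instability also occurs with constant relaxation time, genuinely nonlinear fields, and the subcharacteristic condition holding at every state.
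\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}
This paper concerns shock profiles of the Saint-Venant equations with general pressure and friction,
\be\label{sv}
\pd_th+\pd_xq=0,\qquad
\pd_tq+\pd_x\Big(\frac{q^2}{h}+p(h)\Big)=h\,\varphi(h,u),\qquad u=\frac qh.
\ee
Here $h>0$ is the depth, $u$ the velocity, and $\varphi$ the acceleration due to gravity and friction. The state $(h,u)$ ranges over a rectangle, and $p,\varphi$ are smooth. We assume throughout that $p'>0$, that $\varphi_u<0$, and that $\varphi$ vanishes on a curve $u=u_*(h)$ with $u_*'>0$. The classical case, with Ch\'ezy friction and Froude number $F$, is
\be\label{chezy}
p=\frac{h^2}{2F^2},\qquad \varphi=1-\frac{u^2}{h}\qquad(u>0).
\ee

System \eqref{sv} belongs to the class of $2\times2$ relaxation systems studied by Liu \cite{L},
\be\label{gen}
\pd_th+\pd_xf(h,v)=0,\qquad \pd_tv+\pd_xg(h,v)=r(h,v).
\ee
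We assume that $f,g,r$ are smooth, that $f_v\ne0$ and $(h,q):=(h,f)$ are coordinates, and that the characteristic speeds $c_-<c_+$ are real and distinct. We also assume that the equilibria $r=0$ form a curve $q=q_*(h)$ on which $r_v<0$. An equilibrium is \emph{hydrodynamically stable} if it satisfies the subcharacteristic condition
\be\label{subchar}
c_-<q_*'(h)<c_+.
\ee
For \eqref{sv} this reads $hu_*'<\sqrt{p'}$, and for \eqref{chezy} it reads $F<2$.

Write $W=(h,v)$. By a \emph{shock profile} we mean a traveling wave $\oW(x-ct)$, with first component $H$, whose endstates $W_L,W_R$ are hydrodynamically stable equilibria with
\[
H_L>H_R,\qquad q_*'(H_L)>c>q_*'(H_R),
\]
and which is of one of the following types.
\begin{itemize}
\item \emph{Smooth}: $H'<0$ on $\R$, and $c_-<c<c_+$ on the closure of the orbit.
\item \emph{Degenerate}: $\oW$ is continuous, equals $W_R$ for $x\ge0$, and is smooth with $H'<0$ on $(-\infty,0]$. Moreover $c_-<c<c_+$ on the closure of the orbit, except that $c=c_+$ at $W_R$.
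\item \emph{Discontinuous}: $\oW=W_R$ for $x>0$, with $c>c_+(W_R)$. On $(-\infty,0]$ the profile is smooth with $H'<0$, and $c_-<c<c_+$ on the closure of this part of the orbit. The state $W_*:=\oW(0^-)$ has $H_*>H_R$ and is joined to $W_R$ by a shock of speed $c$.
\end{itemize}
For \eqref{chezy} these are the hydraulic shock profiles of Yang and Zumbrun \cite{YZ}. Their existence result extends as follows; see Section \ref{s:prof}.

\begin{proposition}\label{exist}
Suppose that on $[H_R,H_L]$ we have $(h^2p')'>0$, $hu_*'<\sqrt{p'}$ and $(hu_*)''>0$. Then \eqref{sv} has a shock profile joining the equilibria of depths $H_L>H_R$.
\end{proposition}

\subsection{Main results}
Let $R=(0,r)$, $A=d(f,g)(\oW)-c\,\mathrm{Id}$ and $E=dR(\oW)$. The eigenvalue equation is
\be\label{eval}
\lambda w+(Aw)'=Ew,\qquad w\in L^2(\R;\C^2).
\ee
For continuous profiles it is understood in the sense of distributions. For discontinuous profiles it is imposed on $x\ne0$, together with the linearized Rankine--Hugoniot condition
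\be\label{rh}
[Aw]=\psi\,[\lambda\oW-R(\oW)]\quad\text{for some }\psi\in\C,
\ee
where $[\,\cdot\,]$ is the value at $0^+$ minus the value at $0^-$. As in \cite{SYZ}, a profile is \emph{weakly spectrally stable} if there is no nonzero solution with $\lambda$ in
\[
\Lambda:=\{\Re\lambda\ge0\}\setminus\{0\}.
\]

For general systems, profiles of small amplitude are known to be stable \cite{L,PZ,MZ3}. At large amplitude, Sukhtayev, Yang and Zumbrun \cite{SYZ} proved that all nondegenerate profiles of \eqref{chezy} are weakly spectrally stable. Faye, Rodrigues, Yang and Zumbrun \cite{FRYZ} then determined the range of convective stability of the same model for $F>2$. Both proofs rest on explicit computations for \eqref{chezy}. For a general drag law, Langham and Hogg \cite{LH} derived thresholds for linear instabilities triggered upstream or downstream of the front. It was asked in \cite{SYZ} whether profiles of general systems \eqref{gen} are always stable, and a related problem is posed in \cite{FRYZ}.

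Our first result extends the theorem of \cite{SYZ} to a class of constitutive laws, and to degenerate profiles. Since $p'>0$, we may regard $\varphi$ as a function of $(p,u)$.

\begin{theorem}\label{main}
Suppose that
\be\label{Q}\tag{Q}
\text{every superlevel set $\{\varphi\ge k\}$ is convex in the $(p,u)$-plane.}
\ee
Then every shock profile of \eqref{sv}, whether smooth, degenerate or discontinuous, is weakly spectrally stable.
\end{theorem}

\begin{proof}
This is the content of Corollaries \ref{svcont} and \ref{svdisc}.
\end{proof}

For $\varphi=1-(u/u_*(h))^n$ with $u,u_*,n>0$, condition \eqref{Q} says that $u_*$ is a concave function of $p$. This holds for the Ch\'ezy and Manning laws in a rectangular channel of any width. For power laws, Proposition \ref{exist} and Theorem \ref{main} give the following.

\begin{corollary}\label{power}
Let $p=h^\gamma/(\gamma F^2)$ and $\varphi=1-(u/h^\sigma)^n$, where $\gamma\ge1$, $n>0$ and $0<\sigma\le\gamma$. Any two hydrodynamically stable equilibria with $H_L>H_R$ are joined by a weakly spectrally stable shock profile.
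\end{corollary}

The Ch\'ezy, Manning and laminar laws correspond to $(\gamma,\sigma,n)=(2,\frac12,2)$, $(2,\frac23,2)$ and $(2,2,1)$.

Theorem \ref{main} comes from a criterion for the general system. Given the speed $c$, put $j=q-ch$ and regard
\be\label{coef}
S=f_v\,r,\qquad b=c_++c_--2c,\qquad \Delta=(c_+-c)(c-c_-)
\ee
as functions of $(h,j)$. On the nonconstant part of the profile, define
\be\label{alpha}
\alpha=\pd_j\Big(\frac\Delta S\Big)-\frac12\,\pd_h\Big(\frac bS\Big).
\ee
In the discontinuous case, let $D=H_*-H_R$, let $\ell$ be the first component of $A(0^-)^{-1}(W_*-W_R)/D$, and set
\be\label{beta}
\beta=-\frac{\Delta\ell+b/2}{S}\quad\text{at }W_*.
\ee

\begin{theorem}\label{crit}
A shock profile of \eqref{gen} is weakly spectrally stable if $\alpha\ge0$ along its nonconstant part and, in the discontinuous case, $\beta\ge0$.
\end{theorem}

\begin{proof}
See Propositions \ref{cont} and \ref{disc}.
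\end{proof}

One would like to remove these sign conditions. The next two theorems, proved in Section \ref{s:unstable}, show that this is impossible. A discontinuous profile satisfies the \emph{Lopatinsky condition} if $W_*-W_R$ is not an eigenvector of $A(0^-)$ for its negative eigenvalue. This is automatic when $f=v$, since then $W_*-W_R$ is parallel to $(1,c)$ and that eigenvector to $(1,c_-)$.

\begin{theorem}\label{tau}
Consider a smooth shock profile of \eqref{gen}, or a discontinuous one satisfying the Lopatinsky condition. Let $H_0$ be a value of $H$, interior to the nonconstant smooth part, at which $c\ne(c_++c_-)/2$. For every $\delta\in(0,1)$ and every integer $N$, there is a smooth function $\tau(h)$ with
\[
|\tau-1|<\delta,\qquad \tau(h)=1\quad\text{for }|h-H_0|\ge\delta,
\]
and with the following property. When $r$ is replaced by $r/\tau(h)$, the shock profile with the same speed and orbit has at least $N$ eigenvalues with $\Re\lambda>0$.
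\end{theorem}

Dividing $r$ by $\tau(h)$ does not change the flux, the equilibrium curve, condition \eqref{subchar}, the sign of $r_v$, or any entropy inequality. The theorem applies to every nondegenerate profile of \eqref{sv}, so \eqref{Q} cannot be dropped from Theorem \ref{main}. It also applies to every smooth profile with $c\ne0$ of the Jin--Xin model \cite{JX}.

One might still hope for stability when the relaxation time is constant and \eqref{subchar} holds away from equilibrium as well. This too is false.

\begin{theorem}\label{const}
Let $q_*(h)=(h^2-1)/4$. For every $N$ there is a smooth function $G$ on $\Omega=(-\frac32,\frac32)^2$ such that the system
\be\label{Gsys}
\pd_th+\pd_xq=0,\qquad \pd_tq+\pd_xG(h,q)=q_*(h)-q
\ee
is strictly hyperbolic, is genuinely nonlinear in both fields, and satisfies \eqref{subchar} at every point of $\Omega$, while its smooth standing profile from $H_L=1$ to $H_R=-1$ has at least $N$ eigenvalues with $\Re\lambda>0$.
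\end{theorem}

\subsection{Discussion and open problems}
The stability proof builds on the reduction in \cite{SYZ} to a quadratic Sturm--Liouville pencil, which was developed further in \cite{SZ,FRYZ} and applied to Majda's detonation model in \cite{JYZ}. The use of $H$ as independent variable appears in \cite{JNRYZ,YZ}, and weights built from the profile go back at least to Sattinger \cite{Sa}. We combine these devices in a single identity, \eqref{ident}, which replaces the homotopy and principal eigenvalue arguments of \cite{SYZ}. That paper asks whether the favorable signs found there are accidental. Lemma \ref{sign} gives a structural reason for them: the profile lies on one side of the Rayleigh line through $W_R$, and the source is quasiconcave.

The instability is a cavity resonance. Thin layers in the profile reflect sound waves, and two suitably chosen reflectors return a wave with larger amplitude. For Theorem \ref{tau} we borrow the quarter-wave stacks of optics \cite{BW}. The function $\tau$ depends on the profile and has large derivative, so there is no conflict with the small-amplitude theory for a fixed system.

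All our results are spectral. The passage to nonlinear stability is carried out in \cite{MZ2} for smooth profiles of symmetrizable systems, and in \cite{YZ} for discontinuous profiles of \eqref{chezy}. We do not extend that theory here, nor do we prove nonlinear instability. We also leave open the power laws with $\sigma>\gamma$, and an analytic proof of the two-dimensional stability observed numerically in \cite{YZ2}.

\section{Profiles and reduction of the eigenvalue problem}

\subsection{Profiles}\label{s:prof}
In the variables $(h,q)$, smooth solutions of \eqref{gen} satisfy $h_t+q_x=0$ and
\[
q_t+(c_++c_-)q_x-c_+c_-h_x=f_vr.
\]
In the frame moving with speed $c$, and with the notation \eqref{coef}, this becomes
\be\label{normal}
h_t+j_x=0,\qquad j_t+b\,j_x+\Delta\,h_x=S.
\ee
We write $a_\pm=c_\pm-c$, so that $b=a_++a_-$ and $\Delta=-a_+a_-$. Along a profile, $j$ equals a constant $-q_0$ and
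\be\label{ode}
\Delta H'=S.
\ee
On the nonconstant part we have $\Delta>0$, and hence $S<0$. At an equilibrium,
\be\label{K}
S_j=-K,\qquad S_h=Ka_*,\qquad\text{where } K:=-r_v>0,\quad a_*:=q_*'-c.
\ee

For \eqref{sv}, we have $u=c+j/h$ and
\be\label{svcoef}
b=\frac{2j}h,\qquad \Delta=p'-\frac{j^2}{h^2},\qquad S=h\,\varphi\Big(h,c+\frac jh\Big).
\ee
The velocity along the profile is $U=c-q_0/H$. Since $u_*(H_L)>u_*(H_R)$, we have $q_0>0$, and so $b<0$. Put
\[
\Pi(H)=\frac{q_0^2}H+p(H).
\]
Then $\Pi'=\Delta$, and the Rankine--Hugoniot conditions reduce to $\Pi(H_*)=\Pi(H_R)$.

\begin{proof}[Proof of Proposition \ref{exist}]
Let $q=ch-q_0$ be the chord of $q_*=hu_*$ between $H_R$ and $H_L$. Convexity gives $q_*'(H_L)>c>q_*'(H_R)$, and $U>u_*$ on $(H_R,H_L)$. Hence $S<0$ on that interval, and by \eqref{K} it has simple zeros at the endpoints. The function $H^2\Delta=H^2p'-q_0^2$ has positive derivative. It is positive at $H_L$, because there
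\[
q_0/H_L=c-u_*<H_Lu_*'<\sqrt{p'}.
\]
Also $a_-=-q_0/H-\sqrt{p'}<0$, so $a_+$ has the sign of $\Delta$.

If $\Delta(H_R)>0$, then \eqref{ode} gives a smooth profile. If $\Delta(H_R)=0$, then $S/\Delta$ extends smoothly to $H_R$ with a negative value, which gives a degenerate profile.

Suppose that $\Delta(H_R)<0$, and let $d=1/H_R-1/H_L$. By the Cauchy--Schwarz inequality,
\[
q_0d=\int_{H_R}^{H_L}u_*'\,dh<\int_{H_R}^{H_L}\frac{\sqrt{p'}}h\,dh\le\big(d\,(p(H_L)-p(H_R))\big)^{1/2}.
\]
This says that $\Pi(H_L)>\Pi(H_R)$. Since $\Pi$ first decreases and then increases, there is $H_*\in(H_R,H_L)$ with $\Pi(H_*)=\Pi(H_R)$ and $\Delta>0$ on $[H_*,H_L]$. This gives a discontinuous profile.
\end{proof}

\subsection{Depth as independent variable}
From now on, $h$ and $j$ also denote the perturbations of these quantities. Thus $h$ is the first component of $w$, and $j$ is the first component of $Aw$. Where the profile is smooth, \eqref{eval} is equivalent to the linearization of \eqref{normal}:
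\be\label{lin}
j'=-\lambda h,\qquad
\lambda j+bj'+\Delta h'+(\Delta_hh+\Delta_jj)H'=S_hh+S_jj.
\ee
On the nonconstant part, set $\xi=-h/H'$. Differentiating \eqref{ode} shows that
\[
\Delta h'+\Delta_hH'h-S_hh=-S\xi'.
\]
With $H$ as independent variable, \eqref{lin} therefore becomes
\be\label{Hsys}
j_H=\lambda\xi,\qquad
\xi_H=\lambda\,\frac bS\,\xi+\Big(\lambda\frac{\Delta}{S^2}+\pd_j\Big(\frac\Delta S\Big)\Big)j.
\ee

\begin{lemma}\label{flux}
For any solution of \eqref{Hsys}, the function $\cF=\Re(\bar j\xi)-\dfrac b{2S}|j|^2$ satisfies
\be\label{ident}
\frac{d\cF}{dH}=(\Re\lambda)\Big(|\xi|^2+\frac\Delta{S^2}|j|^2\Big)+\alpha|j|^2.
\ee
\end{lemma}

\begin{proof}
By \eqref{Hsys},
\begin{align*}
\frac d{dH}\Re(\bar j\xi)&=(\Re\lambda)\Big(|\xi|^2+\frac\Delta{S^2}|j|^2\Big)+\pd_j\Big(\frac\Delta S\Big)|j|^2+\frac bS\Re(\lambda\bar j\xi),\\
\frac d{dH}\Big(\frac b{2S}|j|^2\Big)&=\frac12\pd_h\Big(\frac bS\Big)|j|^2+\frac bS\Re(\lambda\bar j\xi).
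\end{align*}
Subtract the second equation from the first.
\end{proof}

\begin{remark}
The function $y=j\exp(-\frac\lambda2\int b/S\,dH)$ solves
\[
y_{HH}=\Big(\lambda\alpha+\lambda^2\frac{(c_+-c_-)^2}{4S^2}\Big)y.
\]
For \eqref{chezy} this is the pencil of \cite{SYZ} in a different coordinate, and $\alpha(H')^2$ is the coefficient whose sign is checked there by hand.
\end{remark}

\subsection{Behavior at the endstates}
\begin{lemma}\label{ends}
Let $\lambda\in\Lambda$ and let $w$ solve \eqref{eval}.
\begin{enumerate}
\item[(i)] $\cF\to0$ as $x\to-\infty$. For a smooth profile, also $\cF\to0$ as $x\to+\infty$.
\item[(ii)] For a degenerate or discontinuous profile, $w=0$ on $x>0$.
\item[(iii)] $\alpha>0$ for $H$ near $H_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{K} and \eqref{lin}, the spatial exponents $\mu$ at an endstate are the roots of
\be\label{disp}
(\lambda+a_+\mu)(\lambda+a_-\mu)+K(\lambda+a_*\mu)=0.
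\ee
We first show that no root is purely imaginary. By \eqref{subchar}, $a_*=\theta a_++(1-\theta)a_-$ with $0<\theta<1$. If one of the factors $\lambda+a_\pm\mu$ vanishes, then so does $\lambda+a_*\mu$, which forces $\mu=\lambda=0$. Otherwise we may divide by both factors to get
\[
1+\frac{K\theta}{\lambda+a_-\mu}+\frac{K(1-\theta)}{\lambda+a_+\mu}=0.
\]
For imaginary $\mu$ the left side has real part at least $1$, a contradiction.

Suppose that $\Delta>0$ at the endstate. Then
\be\label{pos}
2\Delta+ba_*=a_+(a_*-a_-)-a_-(a_+-a_*)>0.
\ee
Let $\kappa=Ka_*/(2\Delta)$. For $\mu=\kappa+iy$ with $y$ real, the left side of \eqref{disp} divided by $\lambda$ is
\[
\lambda+K+b\mu+\Delta(y^2+\kappa^2)/\lambda.
\]
Its real part is at least $K+b\kappa$, which is positive by \eqref{pos}. So no root lies on the line $\Re\mu=\kappa$ either. As $\lambda\to+\infty$, the roots are asymptotic to $-\lambda/a_\pm$. Since $\Lambda$ is connected, for every $\lambda\in\Lambda$ the roots $\mu_1,\mu_2$ can be labeled so that
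\[
\Re\mu_1>\max(0,\kappa),\qquad \Re\mu_2<\min(0,\kappa).
\]

The exponential rate of a nonzero solution of an asymptotically constant linear system is the real part of one of the limiting exponents \cite[Ch.~IV]{Co}. Hence an $L^2$ solution is $O(e^{(\Re\mu_1)x+o(|x|)})$ at $-\infty$. On the other hand, $(\log|H'|)'=\pd_h(S/\Delta)\to2\kappa$. Therefore
\[
\cF=O\big(|w|^2/|H'|\big)=O\big(e^{2(\Re\mu_1-\kappa)x+o(|x|)}\big)\to0\qquad(x\to-\infty).
\]
The same argument with $\mu_2$ applies at $+\infty$ for a smooth profile. This proves (i).

In case (ii), the coefficients are constant on $x>0$, with $a_-<a_*<a_+\le0$. If $a_+<0$, both roots of \eqref{disp} are positive for large real $\lambda$. They therefore have positive real part throughout $\Lambda$, and $w=0$. If $a_+=0$, then \eqref{lin} reduces to
\[
(\lambda b+Ka_*)j'+\lambda(\lambda+K)j=0,
\]
with $\Re(\lambda b+Ka_*)<0$. The single exponent has positive real part by the same reasoning, and again $w=0$.

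Finally, $S^2\alpha=\Delta_jS-\Delta S_j-\frac12b_hS+\frac12bS_h$ tends to $\frac K2(2\Delta+ba_*)$ as $H\to H_L$. So (iii) follows from \eqref{pos}.
\end{proof}

\section{Spectral stability of continuous profiles}

\begin{proposition}\label{cont}
A smooth or degenerate shock profile of \eqref{gen} with $\alpha\ge0$ is weakly spectrally stable.
\end{proposition}

\begin{proof}
Let $w$ solve \eqref{eval} with $\lambda\in\Lambda$. By \eqref{ident}, $\cF$ is nondecreasing on $(H_R,H_L)$. By Lemma \ref{ends}(i), it tends to $0$ at $H_L$, and also at $H_R$ if the profile is smooth.

Suppose that the profile is degenerate. Equation \eqref{eval} gives $Aw\in H^1(\R)$, so $j(0)=0$ by Lemma \ref{ends}(ii). Since $j'=-\lambda h$,
\[
|j(x)|^2\le|\lambda|^2|x|\int_x^0|h|^2=o(|x|)\qquad(x\to0^-).
\]
Now $H'(0^-)<0$, and $S$ has a simple zero at $H_R$. Hence $\cF=O(|j||h|+|j|^2/|x|)$. Since $h\in L^2$, there are points $x_n\to0^-$ with $|x_n||h(x_n)|^2\to0$, and $\cF\to0$ along them. By monotonicity, $\cF$ tends to $0$ at $H_R$ in this case too.

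Thus $\cF\equiv0$. By \eqref{ident} and Lemma \ref{ends}(iii), $j$ vanishes near $H_L$, and so does $\xi=j_H/\lambda$. Uniqueness for \eqref{Hsys} and Lemma \ref{ends}(ii) give $w=0$.
\end{proof}

\begin{lemma}\label{sign}
Under \eqref{Q}, every shock profile of \eqref{sv} has $\alpha>0$ in the interior of its nonconstant smooth part.
\end{lemma}

\begin{proof}
From \eqref{svcoef} we have $S_j=\varphi_u$ and $S_h=\varphi+h\varphi_h-(j/h)\varphi_u$. Therefore
\[
\alpha=-\frac{j}{h^2S}+\frac{(j/h)S_h-\Delta S_j}{S^2}=\frac{j\varphi_h-p'\varphi_u}{S^2}.
\]
With $j=-q_0$ and $\varphi_p=\varphi_h/p'$, this is
\be\label{svalpha}
\alpha=-\frac{p'}{S^2}\,(\varphi_u+q_0\varphi_p).
\ee
If $\varphi_p\le0$, then $\alpha>0$. So assume that $\varphi_p>0$ at the point $P=(p(H),U)$. Let $P_R=(p_R,u_R)$ be the right endstate. We have
\[
U-u_R=q_0(1/H_R-1/H)>0.
\]
Also $\Pi(H)>\Pi(H_R)$, since $\Pi'=\Delta>0$ on the smooth part and $\Pi$ does not jump at a subshock. Equivalently,
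\be\label{rayleigh}
p(H)-p_R>q_0(U-u_R).
\ee

Since $\varphi(P)<0=\varphi(P_R)$, condition \eqref{Q} shows that $\varphi\ge\varphi(P)$ on the segment from $P$ to $P_R$. Hence $\nabla\varphi(P)\cdot(P-P_R)\le0$. Combining this with \eqref{rayleigh} gives
\[
(\varphi_u+q_0\varphi_p)(U-u_R)<\varphi_u\,(U-u_R)+\varphi_p\,(p(H)-p_R)\le0.
\]
By \eqref{svalpha}, $\alpha>0$.
\end{proof}

\begin{corollary}\label{svcont}
Under \eqref{Q}, all smooth and degenerate shock profiles of \eqref{sv} are weakly spectrally stable.
\end{corollary}

\begin{proof}
Combine Proposition \ref{cont} and Lemma \ref{sign}.
\end{proof}

\section{Spectral stability of discontinuous profiles}
Let $\lambda\in\Lambda$. By Lemma \ref{ends}(ii), an eigenfunction vanishes on $x>0$. Since $A\oW'=R(\oW)$, condition \eqref{rh} becomes
\be\label{rh2}
w(0^-)=\psi\big(\lambda A(0^-)^{-1}(W_*-W_R)-\oW'(0^-)\big).
\ee
At $H=H_*$ we therefore have $j=\lambda\psi D$ and $\xi=\psi(1-\lambda D\ell\Delta/S)$. Consequently
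\be\label{bflux}
\cF(H_*)=|\psi|^2\big(D\Re\lambda+\beta D^2|\lambda|^2\big).
\ee

\begin{proposition}\label{disc}
A discontinuous shock profile of \eqref{gen} with $\alpha\ge0$ and $\beta\ge0$ is weakly spectrally stable.
\end{proposition}

\begin{proof}
By \eqref{ident}, $\cF$ is nondecreasing on $[H_*,H_L)$. It is nonnegative at $H_*$ by \eqref{bflux}, and it tends to $0$ at $H_L$. So $\cF\equiv0$, and $w=0$ follows as in Proposition \ref{cont}.
\end{proof}

When $f=v$, we have $W_*-W_R=D(1,c)$, $b=g_v-2c$ and $\Delta=g_h+cg_v-c^2$. Solving for $\ell$ gives $\ell=-b/\Delta$, so that
\be\label{beta2}
\beta=\frac b{2S}.
\ee

\begin{corollary}\label{svdisc}
Under \eqref{Q}, all discontinuous shock profiles of \eqref{sv} are weakly spectrally stable.
\end{corollary}

\begin{proof}
Lemma \ref{sign} gives $\alpha\ge0$. Since $b<0$ and $S<0$, formula \eqref{beta2} gives $\beta>0$.
\end{proof}

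\begin{remark}
Theorem \ref{crit} also covers the $p$-system with relaxation, where $f=v$, $g=g(h)$ and $r=q_*(h)-v$. Here $S^2\alpha=g'-cq_*'$, which is positive if \eqref{subchar} holds on $[H_R,H_L]$. At a subshock $b=-2c<0$, so $\beta>0$.
\end{remark}

\subsection{Hydrodynamically unstable endstates}
The same identity applies when \eqref{subchar} fails, provided that decay is measured in a weighted sense. In that regime $H$ may also increase behind the subshock \cite{FRYZ}.

\begin{proposition}\label{conv}
Let $p,\varphi$ be as in Corollary \ref{power}. Consider a discontinuous profile, but without requiring \eqref{subchar}, and allowing either $H'<0$ or $H'>0$ on $x\le0$. If $H'>0$, assume that
\be\label{thr}
\sigma q_0u_*(H_L)<H_L\,p'(H_L).
\ee
Then for $\lambda\in\Lambda$ there is no nonzero solution of \eqref{eval}--\eqref{rh} that vanishes on $x>0$ and has $|w|^2=o(|H'|)$ as $x\to-\infty$.
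\end{proposition}

\begin{proof}
The decay assumption gives $\cF\to0$ at $H_L$. If $H'<0$, the proofs of Lemma \ref{sign} and Corollary \ref{svdisc} give $\alpha>0$ and $\beta>0$ without using \eqref{subchar}, and we conclude as before.

Let $H'>0$, and put $m=q_0/H$. By \eqref{svalpha}, $\alpha>0$ exactly when $\sigma m(c-m)/p'(H)<1$. This ratio is a positive constant times $m^\gamma(c-m)$, so it increases with $m$ for $m<\gamma c/(1+\gamma)$. The inequality $c<q_*'(H_L)=(1+\sigma)u_*(H_L)$ gives
\[
m\le q_0/H_L<\sigma c/(1+\sigma)\le\gamma c/(1+\gamma).
\]
So \eqref{thr} implies that $\alpha>0$ on $(H_L,H_*]$.

Now $S>0$, and hence $\beta<0$ by \eqref{beta2}. Integrating \eqref{ident} and using \eqref{bflux}, we get
\[
(\Re\lambda)\int_{H_L}^{H_*}|\xi|^2\,dH+\int_{H_L}^{H_*}\alpha|j|^2\,dH\le|\psi|^2D\Re\lambda.
\]
Also $\int\xi\,dH=j(H_*)/\lambda=\psi D$, so that $\int|\xi|^2\,dH\ge|\psi|^2D^2/(H_*-H_L)\ge|\psi|^2D$. It follows that $j=0$, and then $w=0$.
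\end{proof}

For \eqref{chezy}, condition \eqref{thr} reads $F^2<2\nu(\nu+1)$ with $\nu=\sqrt{H_L/H_R}$. This is the sharp threshold for convective stability found in \cite{FRYZ}.

\section{Spectral instability}\label{s:unstable}

\subsection{Thin layers}
Consider a smooth profile, or a discontinuous one satisfying the Lopatinsky condition. Let $e_\pm(H)$ be smooth eigenvectors of $A$ for the eigenvalues $a_\pm$. The following standard high-frequency statement is proved in Appendix \ref{app}.

\begin{lemma}\label{hf}
Let $I$ be a compact interval interior to the range of $H$ on the nonconstant smooth part. For $H\in I$ and $\Re\lambda$ large, there are vectors $w^L(\lambda,H)$ and $w^R(\lambda,H)$, analytic in $\lambda$, with the following properties.
\begin{enumerate}
\item[(i)] The solution of the differential equation \eqref{eval} equal to $w^L$ at depth $H$ decays exponentially at $-\infty$.
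\item[(ii)] The solution equal to $w^R$ at depth $H$ decays exponentially at $+\infty$ in the smooth case, and satisfies \eqref{rh2} in the discontinuous case.
\item[(iii)] $w^L\to e_-$ and $w^R\to e_+$ as $\Re\lambda\to\infty$, uniformly on $I$.
\end{enumerate}
\end{lemma}

Let $\bA(t)$ be a bounded measurable $2\times2$ matrix function on $[t_1,t_2]$, and let $Y^\pm\in\R^2$. Denote by $\Phi(\zeta)$ the solution operator of $Y_t=\zeta\bA(t)Y$ from $t_1$ to $t_2$, and define
\[
\cD(\zeta)=\det\big(\Phi(\zeta)Y^+,\,Y^-\big).
\]
This function is entire. By Gronwall's inequality, it depends continuously on $\bA\in L^1$, locally uniformly in $\zeta$. So by Hurwitz's theorem, finitely many isolated zeros in $\Re\zeta>0$ persist under small $L^1$ changes of $\bA$.

\begin{lemma}\label{layer}
Consider a family of systems and profiles depending on $\eps>0$. Write the eigenvalue equation with $H$ as independent variable, for an unknown $Y$ related to $w$ by an invertible matrix. Assume the following.
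\begin{enumerate}
\item[(a)] For $H\le H_0+\eps t_1$, the equation and any jump condition agree with those of a fixed profile as in Lemma \ref{hf}, for which $e_+(H_0)$ corresponds to $Y^+$.
\item[(b)] For $H\ge H_0+\eps t_2$, the equation agrees with that of a fixed profile as in Lemma \ref{hf}, for which $e_-(H_0)$ corresponds to $Y^-$.
\item[(c)] For $H=H_0+\eps t$ with $t_1\le t\le t_2$, it reads $Y_H=\big(\lambda\bA(t)+O(1+\eps|\lambda|)\big)Y$.
\end{enumerate}
If $\cD$ has $N$ isolated zeros in $\Re\zeta>0$, then for small $\eps$ there are at least $N$ eigenvalues in $\Re\lambda>0$.
\end{lemma}

\begin{proof}
Put $\lambda=\zeta/\eps$, with $\zeta$ in a compact subset of $\Re\zeta>0$. Let $Y^R_\eps$ and $Y^L_\eps$ represent $w^R(\lambda,H_0+\eps t_1)$ and $w^L(\lambda,H_0+\eps t_2)$ for the respective fixed profiles. Let $\Phi_\eps$ be the solution operator across the layer. Every zero of the analytic function $\det(\Phi_\eps Y^R_\eps,Y^L_\eps)$ gives an eigenvalue.

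By (c), the equation in the layer is $Y_t=(\zeta\bA+O(\eps))Y$, so $\Phi_\eps\to\Phi$. By Lemma \ref{hf}, $Y^R_\eps\to Y^+$ and $Y^L_\eps\to Y^-$. These limits are uniform in $\zeta$, and Hurwitz's theorem applies.
\end{proof}

\subsection{Variable relaxation time}
For $s_-<0<s_+$ and $\tau>0$, let
\be\label{Atau}
\bA_\tau=\begin{pmatrix}0&1\\-\tau^2s_+s_-&\tau(s_++s_-)\end{pmatrix},\qquad
Y^\pm=\begin{pmatrix}1\\ s_\pm\end{pmatrix}.
\ee
The matrix $\bA_\tau$ has eigenvalues $\tau s_\pm$, with eigenvectors $(1,\tau s_\pm)$.

\begin{lemma}\label{mirror}
Suppose that $s_++s_-\ne0$. For all $\delta>0$ and $N$, there is a step function $T$ on an interval $[0,L]$, with values in $[1,1+\delta)$, such that the function $\cD$ for $\bA(t)=\bA_{T(t)}$ has at least $N$ isolated zeros in $\Re\zeta>0$.
\end{lemma}

\begin{proof}
Let $k=s_+-s_-$, and use the projective coordinate
\[
z=\frac{Y_2-s_+Y_1}{Y_2-s_-Y_1}.
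\]
The vectors $Y^+$ and $Y^-$ correspond to $z=0$ and $z=\infty$. So $\cD(\zeta)=0$ exactly when the M\"obius map induced by $\Phi(\zeta)$ sends $0$ to $\infty$.

A layer of thickness $t$ with $T=1$ acts by $z\mapsto e^{-\zeta kt}z$. A layer of thickness $t$ with $T=\tau>1$ acts by the M\"obius map with fixed points
\[
z_1=\frac{(\tau-1)s_+}{\tau s_+-s_-},\qquad z_2=\frac{\tau s_--s_+}{(\tau-1)s_-},
\]
and multiplier $e^{-\zeta\tau kt}$ at $z_1$. These points are positive and distinct. Put
\[
\Sigma=z_1+z_2,\qquad \rho_\tau^2=z_1z_2=\frac{s_+}{s_-}\cdot\frac{\tau s_--s_+}{\tau s_+-s_-},\qquad\rho_\tau>0.
\]
The derivative of the last quotient with respect to $\tau$ is $(s_+^2-s_-^2)/(\tau s_+-s_-)^2\ne0$. We may therefore choose $\tau_1,\tau_2\in(1,1+\delta)$ with $\rho_{\tau_1}>\rho_{\tau_2}$.

Define a \emph{$\tau$-cell} to be a layer with $T=\tau$ and thickness $\pi/(\tau k)$, followed by a layer with $T=1$ and thickness $\pi/k$. Let $M_{\tau,\zeta}$ be its M\"obius map. At $\zeta=i$ both layers have multiplier $-1$. The first acts by $z\mapsto(\Sigma z-2\rho_\tau^2)/(2z-\Sigma)$, and the second by $z\mapsto-z$. Thus
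\[
M_{\tau,i}(z)=\frac{\Sigma z-2\rho_\tau^2}{\Sigma-2z},\qquad
\frac{M_{\tau,i}(z)+\rho_\tau}{M_{\tau,i}(z)-\rho_\tau}
=\frac{\Sigma-2\rho_\tau}{\Sigma+2\rho_\tau}\cdot\frac{z+\rho_\tau}{z-\rho_\tau}.
\]
Since $\Sigma>2\rho_\tau>0$, it follows that $M_{\tau,i}^{n}(0)\to-\rho_\tau$ and $M_{\tau,i}^{-n}(\infty)\to\rho_\tau$ as $n\to\infty$. Hence we can fix $n$ so large that
\[
\Gamma(\zeta):=\frac{M_{\tau_1,\zeta}^{n}(0)}{M_{\tau_2,\zeta}^{-n}(\infty)}
\]
is analytic near $\zeta=i$, with $|\Gamma(i)|>1$.

Let $T$ consist of $n$ $\tau_1$-cells, then a layer with $T=1$ and thickness $2\pi m/k$, then $n$ $\tau_2$-cells. Here $m$ is a positive integer. Near $\zeta=i$, the equation $\cD(\zeta)=0$ is equivalent to $e^{2\pi m\zeta}=\Gamma(\zeta)$. Setting $\zeta=i+\omega/(2\pi m)$, it becomes
\[
e^\omega=\Gamma\Big(i+\frac\omega{2\pi m}\Big).
\]
As $m\to\infty$, the right side tends to $\Gamma(i)$, locally uniformly in $\omega$. The limiting equation has infinitely many simple roots, all with $\Re\omega=\log|\Gamma(i)|>0$. For large $m$, Hurwitz's theorem gives the required $N$ zeros.
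\end{proof}

\begin{proof}[Proof of Theorem \ref{tau}]
Replacing $r$ by $r/\tau(h)$ replaces $S$ by $S/\tau$, and leaves $b$, $\Delta$ and the jump conditions unchanged. By \eqref{ode}, the profile is only reparametrized. System \eqref{Hsys} becomes
\be\label{tausys}
j_H=\lambda\xi,\qquad
\xi_H=\lambda\tau\frac bS\,\xi+\Big(\lambda\tau^2\frac\Delta{S^2}+\tau\,\pd_j\Big(\frac\Delta S\Big)\Big)j,
\ee
which contains no derivative of $\tau$.

Let $s_\pm=a_\mp/S$, evaluated at $H_0$. Then $s_-<0<s_+$, and
\[
-s_+s_-=\Delta/S^2,\qquad s_++s_-=b/S\ne0.
\]
For $w=e_\pm$ we have $j=a_\pm h$ and, where $\tau=1$, $\xi=a_+a_-h/S$. So in the unknown $Y=(j,\xi)$, the directions $e_\pm(H_0)$ are those of $Y^\pm$ in \eqref{Atau}.

Take $T$ from Lemma \ref{mirror}. Replace it by a smooth function with values in $[1,1+\delta)$ that equals $1$ outside $(0,L)$ and is so close to it in $L^1$ that $N$ zeros persist. Set
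\[
\tau(h)=T\big((h-H_0)/\eps\big).
\]
By \eqref{tausys}, the hypotheses of Lemma \ref{layer} hold with $[t_1,t_2]=[0,L]$ and $\bA(t)=\bA_{T(t)}$. Both fixed profiles are the original one. Taking $\eps$ small completes the proof.
\end{proof}

\begin{remark}
The hypothesis $c\ne(c_++c_-)/2$ cannot be removed. If $b\equiv0$ along the profile, then the change of relaxation time multiplies $\alpha$ by $\tau$. For example, standing shock profiles of the Jin--Xin model have $b\equiv0$ and $\alpha>0$. By Theorem \ref{crit} they are weakly spectrally stable for every positive $\tau(h)$.
\end{remark}

\subsection{Constant relaxation time}
\begin{proof}[Proof of Theorem \ref{const}]
Let
\[
G_0(h,q)=\max(h,\ 10h+9q,\ 100h-90).
\]
Let $G_\eta$ be its convolution with a nonnegative mollifier supported in the disk of radius $\eta<1/4$. Then $G_\eta$ is smooth and convex, and its gradient lies in the triangle with vertices $(1,0)$, $(10,9)$, $(100,0)$. For small $\eps>0$, set
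\[
G(h,q)=\eps\,G_\eta(h/\eps,q/\eps)+(h^2+q^2)/100.
\]

We first check the structural conditions. The speeds $c_\pm$ are the roots $y$ of $y^2-G_qy-G_h$. For $|y|\le3/4$, this expression is at most $-7/16$ when the gradient is a vertex of the triangle, hence also when it is any point of the triangle. The quadratic term of $G$ changes it by less than $3/50$ on $\Omega$. Therefore $c_-<-3/4$ and $c_+>3/4$ on $\Omega$, while $|q_*'|=|h|/2<3/4$. This gives strict hyperbolicity and \eqref{subchar} everywhere. With $e_\pm=(1,c_\pm)$, we have
\[
\nabla c_\pm\cdot e_\pm=\pm\frac{D^2G(e_\pm,e_\pm)}{c_+-c_-}\ne0,
\]
because $D^2G$ is positive definite. So both fields are genuinely nonlinear.

The standing profile has $q\equiv0$ and solves $G_h(H,0)H'=q_*(H)$, where $G_h>0$. It is a smooth shock profile from $1$ to $-1$, with $\Delta=G_h$, $b=G_q$ and $S=q_*(H)$. In the unknown $Y=Aw$, the eigenvalue equation is
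\[
Y_H=\Big(-\frac\lambda{S}\begin{pmatrix}-b&1\\ \Delta&0\end{pmatrix}+\frac{EA^{-1}}{H'}\Big)Y,
\]
and $EA^{-1}/H'$ is bounded near $H=0$, uniformly in $\eps$ and $\eta$.

For $H\le-\eps$ this equation agrees with that for the flux $h+(h^2+q^2)/100$. For $H\ge2\eps$ it agrees with that for the flux $100h+(h^2+q^2)/100$. Since $S=-1/4$ at $H=0$, Lemma \ref{layer} applies with $H_0=0$, $[t_1,t_2]=[-1,2]$, and
\[
\bA(t)=4\begin{pmatrix}-\pd_qG_\eta(t,0)&1\\ \pd_hG_\eta(t,0)&0\end{pmatrix},\qquad
Y^+=\begin{pmatrix}1\\1\end{pmatrix},\qquad Y^-=\begin{pmatrix}1\\-10\end{pmatrix}.
\]

As $\eta\to0$, the gradient $\nabla G_\eta(t,0)$ converges in $L^1$ to the step function with values $(1,0)$, $(10,9)$, $(100,0)$ on $(-1,0)$, $(0,1)$, $(1,2)$. In this limit, $Y^+$ is an eigenvector of $\bA$ on the first interval and $Y^-$ is one on the third. These two intervals contribute only nonvanishing factors to $\cD$. On $(0,1)$, the matrix $\bA$ has eigenvalues $4$ and $-40$, with eigenvectors $(1,10)$ and $(1,-1)$. Since
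\[
Y^+=\tfrac2{11}(1,10)+\tfrac9{11}(1,-1),
\]
the limiting function $\cD$ is a nonvanishing multiple of
\[
40e^{4\zeta}+81e^{-40\zeta}.
\]
This has infinitely many zeros, all with $\Re\zeta=\frac1{44}\log\frac{81}{40}>0$. Choose $\eta$ so small that $N$ of them persist, and then choose $\eps$ small.
\end{proof}

\appendix
\section{Proof of Lemma \ref{hf}}\label{app}
The argument is a special case of the tracking technique of \cite{GZ,PZ}. On the nonconstant smooth part, write $w=w_+e_++w_-e_-$. Then \eqref{eval} becomes
\be\label{diag}
w_\pm'=-\frac\lambda{a_\pm}w_\pm+\Theta_{\pm+}w_++\Theta_{\pm-}w_-,
\ee
where the coefficients $\Theta$ are bounded and independent of $\lambda$. Let $d=1/a_+-1/a_-$, which is bounded below by some $d_0>0$.

The ratio $z=w_+/w_-$ solves $z'=-\lambda dz+Q(x,z)$, where $Q$ is a quadratic polynomial in $z$ with bounded coefficients. For $\Re\lambda$ large, the map
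\[
z\longmapsto\int_{-\infty}^xe^{-\lambda\int_y^xd}\,Q(y,z(y))\,dy
\]
is a contraction of the unit ball of $L^\infty$. Its fixed point is analytic in $\lambda$ and is $O(1/\Re\lambda)$. Along it, \eqref{diag} gives $w_-'=(-\lambda/a_-+O(1))w_-$. Since $a_-<0$, the corresponding solution decays exponentially at $-\infty$. We take $w^L=e_-+ze_+$.

The ratio $\tilde z=w_-/w_+$ solves $\tilde z'=\lambda d\tilde z+\tilde Q(x,\tilde z)$, with $\tilde Q$ of the same form. In the smooth case, the same argument from $+\infty$ gives $w^R=e_++\tilde ze_-$.

In the discontinuous case, \eqref{rh2} prescribes a value $\tilde z(0)=z_0(\lambda)$. By the Lopatinsky condition, $z_0$ is analytic and bounded for large $|\lambda|$. For $\Re\lambda$ large, the equation
\[
\tilde z(x)=e^{-\lambda\int_x^0d}z_0(\lambda)-\int_x^0e^{-\lambda\int_x^yd}\,\tilde Q(y,\tilde z(y))\,dy
\]
is solved by contraction in the ball of radius $1+\sup|z_0|$. The solution is analytic in $\lambda$ and satisfies
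\[
\tilde z(x)=O\big(e^{-d_0|x|\Re\lambda}+1/\Re\lambda\big).
\]
This tends to $0$ uniformly for $H\in I$, and we again take $w^R=e_++\tilde ze_-$. \qed

\end{document}
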